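# Ghosts and the static potential in QED₃ with non-minimal coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine analytically, at leading order in $1/N$, the poles of the photon propagator and the shape of the static potential in multiflavor QED₃ with the non-minimal coupling $\gamma F_\mu J^\mu$. We allow a tree-level Chern–Simons term, a Thirring coupling $G\ge0$, and any set of massive fermions and scalars. For $G\ge\gamma^2$ there is no ghost, and opposite charges attract at every distance. For $G<\gamma^2$ there is exactly one ghost, either a real pole or a complex conjugate pair, and opposite charges repel at short distance. This proves and explains the repulsion found numerically at $G=0$. We compute the contact force exactly and find that it depends on neither the minimal coupling nor the masses. We also complete the pole diagram of the two-component theory. Contrary to the earlier picture, the non-minimal coupling can dominate at large distances, and at small $\gamma$ it produces a diverging number of potential wells.

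*PACS-No.:* 11.15.Bt, 11.15.-q

## 1 Introduction

Confinement and screening are distinguished by the energy $V(L)$ of two static charges. Multiflavor QED in $2+1$ dimensions is one of the few theories in which this energy is accessible at any coupling. With four-component fermions it grows logarithmically [1]. With two-component fermions an induced Chern–Simons term makes the photon massive [2], and the charges are screened [3]. A numerical study found that a Thirring term does not alter this shape [4].

Dalmazi [5] added the coupling $\gamma F_\mu J^\mu$, where $F_\mu=\epsilon_{\mu\nu\alpha}\partial^\nu A^\alpha$. He found numerically a short-range repulsion between opposite charges, which he left unexplained, and no important effect at large distance. He also counted the real poles analytically in part of the coupling plane, and left open the inclusion of a tree-level Chern–Simons term. Dalmazi and Mendonça [6] found the same repulsion numerically for scalar matter, with and without that term. These two works are the closest to ours. Both look for poles only at real $k^2$.

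Here we treat all these models together, in the whole complex plane. Our main result is that, for $G\ge0$ and static charges without magnetic moments,

$$
G\ge\gamma^2\iff\text{no ghost}\iff V'>0\ \text{everywhere}\iff V'\ \text{completely monotone}. \tag{1}
$$

Several ingredients are borrowed. The pole count rests on a factorization theorem for generalized Nevanlinna functions [7]. The link between positivity and the shape of a static potential goes back to [8]. Ghosts are known in local higher-derivative Chern–Simons theory [9]. Complex poles are familiar from [10], have been counted in other propagators by the argument principle [11], and are known to produce oscillating potentials in plasmas [12].

We take

$$
\mathcal L=-\tfrac14F_{\mu\nu}^2-\tfrac\theta2A_\mu F^\mu+\frac{B_\mu B^\mu}{2G}
+\mathcal L_{\rm matter}\!\left[\frac{eA+\gamma F+B}{\sqrt N}\right]
-\sum_{i=1,2}(A_\nu+\mu_iF_\nu)\,j_i^\nu . \tag{2}
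$$

The matter is minimally coupled to the field in brackets. It consists of finitely many species $f$, each with $\nu_fN$ two-component fermions of mass $m_f\neq0$ or $\nu_fN$ complex scalars of mass $m_f>0$. For fermions, eliminating $B$ gives the Thirring term $-\frac{G}{2N}(\bar\psi\gamma^\mu\psi)^2$. By $G=0$ we mean $B=0$. We take $e>0$ unless stated otherwise. The currents $j_{1,2}$ describe static charges $\pm Q$ at distance $L$.

On transverse fields the curl $A\mapsto F$ has eigenvalues $\lambda=\pm\sqrt{k^2}$, one for each helicity. At leading order in $1/N$ the matter loop adds $-\frac12\lambda\sigma(\lambda)\,(eA+\gamma F+B)^2$ to the action. The dimensionally regularized polarization tensors of [5, 6] give

$$
\sigma(\lambda)=\sum_f\nu_f\,\frac{\operatorname{sgn}m_f}{8\pi}\,g_f\!\left(\frac{\lambda}{2m_f}\right), \tag{3}
$$

where $g_f=g$ for fermions, $g_f=g_{\rm s}$ for scalars, and

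$$
\begin{aligned}
g(w)&=\Big(1+\frac1w\Big)^2\operatorname{artanh}w-\frac1w=2+\frac w2\int_{-1}^1\frac{(1+t)^2}{1-wt}\,dt,\\
g_{\rm s}(w)&=\Big(1-\frac1{w^2}\Big)\operatorname{artanh}w+\frac1w=\frac w2\int_{-1}^1\frac{1-t^2}{1-wt}\,dt .
\end{aligned} \tag{4}
$$

The integrals show that $\sigma$ is a *Herglotz function*: it is analytic with positive imaginary part for $\operatorname{Im}\lambda>0$. It is real and increasing in the gap $(-M,M)$, where $M=2\min|m_f|$. On the cuts $|\lambda|>M$ its imaginary part is positive, and its only divergences are logarithmic ones at thresholds. At large $\lambda$ in the upper half-plane it has a convergent expansion

$$
\sigma=is+\frac{4is\bar m+r}{\lambda}+O(\lambda^{-2}),\qquad
s=\frac1{16}\sum_f\nu_f,\qquad \bar m=\frac1{16s}\sum_{\rm fermions}\nu_fm_f, \tag{5}
$$

with $r$ real.

After integrating over $B$, the kinetic term of the photon is $-\frac12A\,\lambda h(\lambda)\,A$, with

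$$
h(\lambda)=\lambda+\theta-\frac{(e+\gamma\lambda)^2}{\tau(\lambda)+G\lambda},\qquad \tau=-\frac1\sigma . \tag{6}
$$

Define $\Phi=-1/h$ and $R(\lambda)=(1+\mu_1\lambda)(1+\mu_2\lambda)$. The cross term of the on-shell action is $\int j_1\,(R/\lambda h)\,j_2$. For static currents $\lambda=\pm ik$, and only the part even in $\lambda$ contributes. Hence

$$
W(L)\equiv\frac{2\pi}{Q^2}\,V'(L)=\int_0^\infty dk\,k\,J_1(kL)\,\operatorname{Im}[R\Phi](ik). \tag{7}
$$

Contact terms supported at $L=0$ are dropped. A positive $W$ means attraction, and the free theory gives $W=1/L$.

Section 2 treats arbitrary matter. Sections 3 and 4 specialize to four-component and two-component fermions.

## 2 Arbitrary matter content

### 2.1 Effective action and pole analysis

A Maxwell–Chern–Simons photon of mass $|x|$ has $\Phi=1/(x-\lambda)$. The propagator is thus a positive superposition of such states when $\Phi$, or equivalently $h$, is Herglotz. In that case we say that there is *no ghost*. A zero $x$ of $h$ in the gap with $h'(x)>0$ is a *normal* pole, of weight $1/h'(x)$.

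**Proposition 1.** *Let $e,\gamma,\theta$ be real and $G\ge0$. If $G\ge\gamma^2$, then $h$ is Herglotz. If $G<\gamma^2$, then*

$$
h(\lambda)=(\lambda-\lambda_0)(\lambda-\bar\lambda_0)\,H(\lambda), \tag{8}
$$

*with $H$ Herglotz and either $\operatorname{Im}\lambda_0>0$ or $\lambda_0\in[-M,M]$.*

*Proof.* Put $u=-(e+\gamma\lambda)/(\tau+G\lambda)$. Then

$$
\begin{pmatrix}\lambda+\theta&e+\gamma\lambda\\ e+\gamma\lambda&\tau+G\lambda\end{pmatrix}
\begin{pmatrix}1\\u\end{pmatrix}=\begin{pmatrix}h\\0\end{pmatrix}.
$$

Write this at $\lambda$ and contract with $(1,\bar u')$, where $u'=u(\lambda')$. Write its conjugate at $\lambda'$ and contract with $(1,u)$. Subtracting gives an identity for the kernel $\mathcal N_h=[h(\lambda)-\overline{h(\lambda')}]/(\lambda-\bar\lambda')$:

$$
\mathcal N_h=(1+\gamma u)(1+\gamma\bar u')+u\bar u'\,\mathcal N_\tau+(G-\gamma^2)\,u\bar u' . \tag{9}
$$

Since $\tau$ is Herglotz, $\mathcal N_\tau$ is a positive semidefinite kernel. For $G\ge\gamma^2$ the diagonal of (9) gives $\operatorname{Im}h>0$, as claimed.

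For $G<\gamma^2$, (9) is a positive kernel minus a kernel of rank one. Every matrix $\mathcal N_h(\lambda_i,\lambda_j)$ therefore has at most one negative eigenvalue. By (5), as $y\to\infty$,

$$
\frac{h(iy)}{iy}\to1-\frac{\gamma^2}G<0\quad(G>0),\qquad
\frac{h(iy)}{iy}\simeq-s\gamma^2y\quad(G=0), \tag{10}
$$

so a negative eigenvalue does occur.

We now use the theorem of [7]. Suppose that $h$ is meromorphic in the upper half-plane and that the maximal number of negative eigenvalues of these matrices is $\kappa$. Then

$$
h=\frac{p_1\,p_1^\#}{p_2\,p_2^\#}\,H,\qquad p^\#(\lambda)=\overline{p(\bar\lambda)},
$$

where $H$ is Herglotz or a real constant, $p_1$ and $p_2$ are coprime monic polynomials with zeros in the closed upper half-plane, and $\max(\deg p_1,\deg p_2)=\kappa$.

Here $\kappa=1$, and $H$ is not constant because $h$ has a cut. The ratio $H(iy)/iy$ has a finite nonnegative limit. If $\deg p_2=1$, the same would hold for $h$, contradicting (10). This proves (8).

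Finally, let $\lambda_0$ be real. Then $\operatorname{Im}h(\lambda_0+iy)=-y^2\operatorname{Im}H<0$. If $|\lambda_0|>M$, however,

$$
\frac{\operatorname{Im}\tau(\lambda_0+iy)}{y}=\frac{\operatorname{Im}\sigma}{y\,|\sigma|^2}\to\infty\qquad(y\to0^+), \tag{11}
$$

and (9) gives $\operatorname{Im}h>0$ for small $y$. Hence $|\lambda_0|\le M$. ∎

We call $\lambda_0$ *the ghost*. In the gap a Herglotz function has only simple zeros, with positive slope, and simple poles, with negative residue. So (8) has three consequences:

- Every zero of $h$ in the gap other than $\lambda_0$ is normal.
- The only possible non-real zeros are $\lambda_0$ and $\bar\lambda_0$, and they are simple.
- A ghost inside the gap is a simple zero with $h'<0$, a double zero, or a triple zero with $h'''>0$.

The threshold has a simple origin. For $G>0$, use $B'=B+eA+\gamma F$ as the variable in (2). The matter then couples only to $B'$, and the coefficient of $-\frac14F_{\mu\nu}^2$ becomes $1-\gamma^2/G$. The boundary value $G=\gamma^2$ is the combination of magnetic and Thirring couplings that appears in the dual of the self-dual model [13].

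### 2.2 V(L)

**Spectral form.** Call the ghost *generic* if it is a simple zero inside the gap, or if it is neither real nor purely imaginary. When the ghost is absent or generic, we claim that

$$
W(L)=\int d\rho(x)\,R(x)\,|x|K_1(|x|L)+\sum_{\lambda_j\in\{\lambda_0,\bar\lambda_0\}}\frac{R(\lambda_j)}{h'(\lambda_j)}\,\kappa_jK_1(\kappa_jL). \tag{12}
$$

Here $\kappa_j=\pm\lambda_j$ with $\operatorname{Re}\kappa_j\ge0$, a real ghost is counted once, and $xK_1(xL)$ means $1/L$ at $x=0$. The measure $\rho$ is positive. In the gap it consists of the normal poles. On the cuts its absolutely continuous part has density $\pi^{-1}\operatorname{Im}\Phi(x+i0)$, which is positive almost everywhere.

To derive (12) when there is a ghost, let $\Delta(\lambda)=(\lambda-\lambda_0)(\lambda-\bar\lambda_0)$. The function $\Delta\Phi=-1/H$ is Herglotz, so

$$
\Delta\Phi=\alpha+\beta\lambda+\int\Big[\frac1{x-\lambda}-\frac x{1+x^2}\Big]d\eta(x),\qquad \eta\ge0,\quad\int\frac{d\eta}{1+x^2}<\infty .
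$$

For a real generic ghost, $\eta$ vanishes near $\lambda_0$. Thus $d\rho=d\eta/\Delta(x)$ is always a finite positive measure. Because $[\Delta(x)-\Delta(\lambda)]/(x-\lambda)$ is linear in $\lambda$, the difference $\Phi-\int d\rho/(x-\lambda)$ is a linear polynomial divided by $\Delta$. Therefore

$$
\Phi(\lambda)=\int\frac{d\rho(x)}{x-\lambda}+\sum_j\frac{1}{h'(\lambda_j)\,(\lambda_j-\lambda)} . \tag{13}
$$

Without a ghost, (13) is the Herglotz representation of $\Phi$ itself. At $G=\gamma^2>0$, where $\Phi$ tends to a constant, it needs a real subtraction, which adds only contact terms to (7).

Now insert (13) in (7) and use

$$
\frac1{2i}\left[\frac{R(ik)}{x-ik}-\frac{R(-ik)}{x+ik}\right]=k\left[\frac{R(x)}{x^2+k^2}-\mu_1\mu_2\right].
$$

The constant is a contact term. The remaining term is a two-dimensional Yukawa kernel, and (12) follows.

The function $xK_1(xL)=x\int_0^\infty e^{-xL\cosh v}\cosh v\,dv$ is completely monotone in $L$. Hence, for $G\ge\gamma^2$ and $\mu_1=\mu_2$,

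$$
(-1)^n\,W^{(n)}(L)>0\qquad\text{for all }L>0,\ n\ge0 . \tag{14}
$$

At $\gamma=0$ this proves the absence of a repulsive barrier observed in [4]. It also accounts for the repulsion seen in [5] at $\gamma=0$, $\mu\ne0$. There only one charge carries a moment, so $R$ changes sign. That repulsion disappears when the moments are equal.

**Short distances.** Suppose that $\operatorname{Im}[R\Phi](ik)=d_0+d_1/k+d_2/k^2+\omega(k)$, with $\omega=O(k^{-3})$ at infinity. We have $\int_0^\infty k^{1-n}J_1(kL)\,dk=L^{n-2}$ for $n=0,1,2$, the first in the Abel sense. The bound $|J_1(z)|\le\min(z/2,1)$ shows that $\omega$ contributes $O(L\ln L)$. So

$$
W(L)=\frac{d_0}{L^2}+\frac{d_1}{L}+d_2+O(L\ln L). \tag{15}
$$

This does not require a generic ghost. If the integrand of (7) has a non-integrable singularity at finite $k$, as for a tachyon, any prescription for it changes $W$ only by $O(L)$.

For $0<G\ne\gamma^2$ we have $h\simeq(1-\gamma^2/G)\lambda$. With $\mu_1=\mu_2=0$ this gives

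$$
W(L)=\frac{G}{G-\gamma^2}\,\frac1L+O(1). \tag{16}
$$

For $G=0$ and $\gamma\ne0$, define

$$
\Lambda=\frac1{s\gamma^2},\qquad \delta=\frac{2e}\gamma+4\bar m .
$$

Equation (5) gives $h=(i\lambda^2/\Lambda)\,[1+(\delta+i\delta')/\lambda+O(\lambda^{-2})]$ with $\delta'$ real. Therefore

$$
\operatorname{Im}\Phi(ik)=-\frac{\Lambda}{k^2}+O(k^{-3}),\qquad \operatorname{Re}\Phi(ik)=\frac{\Lambda\delta}{k^3}+O(k^{-4}).
$$

For $\mu_2=0$ we obtain the exact contact force

$$
V'(0^+)=-\frac{Q^2}{2\pi s\gamma^2}\,(1-\mu_1\delta). \tag{17}
$$

If $\mu_1\mu_2\ne0$, then instead $W\simeq\mu_1\mu_2\Lambda/L^2$.

Without magnetic moments, (16) and (17) give repulsion near $L=0$ whenever $G<\gamma^2$. Together with Proposition 1 and (14), **this proves (1)**. At $G=0$ the strength of the repulsion is independent of $e$, $\theta$ and the masses.

**Global shape.** For the rest of this section $\mu_1=\mu_2=0$. Let $m_*$ be the smallest $|x|$ in the support of $\rho$, that is, the lightest normal mass.

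**Proposition 2.** *Let $G<\gamma^2$ and let the ghost be generic.*

*(a) If $\lambda_0$ is real and $|\lambda_0|>m_*$, then $V$ has exactly one stationary point, a minimum.*

*(b) If $\lambda_0$ is real and $|\lambda_0|<m_*$, the force is repulsive at every distance.*

*(c) If $\lambda_0$ is non-real and $|\operatorname{Re}\lambda_0|<m_*$, then $V$ has infinitely many minima.*

*(d) If $\lambda_0$ is non-real and $|\operatorname{Re}\lambda_0|>m_*$, then $V$ has finitely many minima, at least one, and the force is attractive at large distance.*

*Proof.* Write (12) as $W=W_++W_{\rm gh}$. The function $yK_1(y)$ is decreasing, and $e^{-y}\le yK_1(y)\le1$. So for each $\varepsilon>0$ there is $c_\varepsilon>0$ with

$$
c_\varepsilon\,e^{-(m_*+\varepsilon)L}\le LW_+\le\rho(\mathbb R)\,m_*LK_1(m_*L). \tag{18}
$$

Since $K_1(z)\simeq\sqrt{\pi/2z}\,e^{-z}$, the term $W_+$ dominates at large $L$ in cases (a) and (d). The ghost dominates in case (b), where it is negative, and in case (c), where it oscillates. As $W$ is analytic for $L>0$ and negative near $L=0$, (c) and (d) follow.

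For a real ghost, let $\tilde\rho$ be $\rho$ together with the negative atom at $\lambda_0$. Then

$$
W(L)=\frac L4\int_0^\infty\frac{dt}{t^2}\,e^{-L^2/4t}\int d\tilde\rho(x)\,e^{-x^2t}.
$$

Descartes' rule of signs [14] states that a Laplace transform has no more zeros, counted with multiplicity, than its measure has sign changes. We apply it to both integrals in turn. As a measure in $x^2$, $\tilde\rho$ has at most two sign changes in case (a) and one in case (b). The signs of $W$ at small and large $L$ make its number of zeros odd in (a) and even in (b). That number is therefore one in (a) and zero in (b). ∎

**Weak non-minimal coupling.** A single repulsive interval, as described in [5, 6], is not what occurs at small $\gamma$.

**Proposition 3.** *Let $G=0$ and $\gamma\to0$ with all other parameters fixed, and put $\xi=\ln(1/e|\gamma|)$. The last zero $L_*$ of the force and the number $n_{\rm w}$ of local minima of $V$ satisfy*

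$$
L_*=\frac{|\gamma|\,\xi}{4e}\,[1+o(1)],\qquad n_{\rm w}\ge\frac{\xi}{8\pi s\,e|\gamma|}\,[1-o(1)]. \tag{19}
$$

*Proof.* Put $\lambda=\Lambda\zeta$. Uniformly near $\zeta=i$,

$$
h/\Lambda=\zeta+i(\zeta+se\gamma)^2+O(\gamma^2).
$$

By Rouché's theorem there is a zero at $\lambda_0=i\Lambda-2e/\gamma+O(1)$, with $h'(\lambda_0)=-1+O(\gamma)$. By Proposition 1 it is the ghost. Write $\Gamma=|\operatorname{Re}\lambda_0|\simeq2e/|\gamma|$ and $\Omega=\operatorname{Im}\lambda_0\simeq\Lambda$.

Since $\Phi=O(\lambda^{-2})$, (13) gives $\rho(\mathbb R)=-2\operatorname{Re}[1/h'(\lambda_0)]\to2$. On a fixed interval above all thresholds, the density of $\rho$ converges uniformly to its positive value at $\gamma=0$. Hence, for small $\gamma$,

$$
c\,e^{-XL}\le LW_+\le3,
$$

with $c,X>0$ independent of $\gamma$. Uniformly for $y=\Gamma L\ge1$, the asymptotic form of $K_1$ gives

$$
LW_{\rm gh}=\mathcal A\,[\cos(\Omega L+\phi)+o(1)],\qquad \mathcal A=\sqrt{2\pi\Lambda L}\;e^{-\Gamma L}\asymp e^{\xi/2}\sqrt y\,e^{-y},
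$$

with $\phi$ independent of $L$.

Fix $0<\varepsilon<1$. For $1\le y\le(1-\varepsilon)\xi/2$ we have $\mathcal A\to\infty$ uniformly, so $V$ has a minimum in each period $2\pi/\Omega$. For $y\ge(1+\varepsilon)\xi/2$ we have $\mathcal Ae^{XL}\to0$ uniformly, because $X/\Gamma\to0$, so $W>0$ there. Thus $L_*\simeq\xi/2\Gamma$ and $n_{\rm w}\ge[1-o(1)]\,\Omega L_*/2\pi$, which is (19). ∎

## 3 Reducible QED ($4\times4$ representation)

### 3.1 Effective action and pole analysis

Here there are two fermion species with masses $\pm m$ and $\nu_f=1$, so $s=1/8$. We set $\theta=G=0$ and $\gamma\neq0$. The argument also covers the scalar model of [6], for which $s=1/16$.

In both models $\sigma$ is odd, so $h(\lambda)/\lambda\ge1$ in the gap. The only zero there is the massless photon. It is normal, with

$$
h'(0)=1+\frac{e^2}{6\pi m}\quad\text{(fermions)},\qquad h'(0)=1+\frac{e^2}{24\pi m}\quad\text{(scalars)}.
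$$

The ghost cannot sit at $\pm M$, because (11) holds there too. For fermions $\operatorname{Im}\sigma$ stays bounded below while $|\sigma|=O(\ln y)$. For scalars $\sigma$ is bounded while $\operatorname{Im}\sigma/y$ diverges logarithmically. Nor is the ghost purely imaginary, since $\operatorname{Re}h(ik)=-2e\gamma k\,|\sigma(ik)|\ne0$.

Thus **every $\gamma\neq0$ produces exactly one pair of complex poles on the physical sheet**. The conclusion of [5, 6] that the massless pole is the only one holds only for real $k^2$.

### 3.2 V(L)

From (12), for any magnetic moments,

$$
V(L)=\frac{Q^2}{2\pi h'(0)}\ln L+\text{const}+O\!\left(e^{-L\min(2m,\,|\operatorname{Re}\lambda_0|)}\right). \tag{20}
$$

The logarithm is the one found in [5, 6]. The corrections are exponentially small, so there are no inverse powers of $L$.

Without moments, Proposition 2(d) applies, since $m_*=0$. For four-component fermions the contact force is $V'(0^+)=-4Q^2/\pi\gamma^2$.

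## 4 Irreducible QED ($2\times2$ representation)

### 4.1 Effective action and pole analysis

Now there is one fermion species, with $m>0$ and $\nu_f=1$, so $s=1/16$. With $\theta=G=0$ and $w=\lambda/2m$,

$$
h=2m\left[w+\frac{(c_1+c_2w)^2}{c_1}\,g(w)\right],\qquad c_1=\frac{e^2}{16\pi m},\quad c_2=\frac{e\gamma}{8\pi}. \tag{21}
$$

The functions $D_\pm$ of [5] equal $\mp c_1h(\pm2m\sqrt z)/2m$, so $c_1$ and $c_2$ have the same meaning as there. In this matching our $\gamma$ is twice the $\gamma$ of that paper.

Since $g>0$ in the gap, every zero there has $w=-t$ with $0<t<1$. Put

$$
\varphi(t)=\sqrt{\frac t{g(-t)}},\qquad \ell(t)=\frac{e-2m\gamma t}{\sqrt{16\pi m}},\qquad\text{so that}\qquad h=2m\,g(-t)\,(\ell^2-\varphi^2).
$$

The poles are the intersections of the line $\ell$ with the curves $\pm\varphi$. They are controlled by the intercept of the tangent to $\varphi$,

$$
a(t)=\varphi-t\varphi'=\frac{(1-t^2)\operatorname{artanh}t-t(1-t)/(1+t)}{2\,[t\,g(-t)]^{3/2}} . \tag{22}
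$$

This function vanishes at $t=0$ and $t=1$. We show that it has a single critical point, a maximum.

We have $a'=-t\varphi''$. At a zero of $\varphi''$, choose real $e$ and $\gamma$ so that $\ell$ is the tangent line. Then $h$ has a zero of order at least three. By Proposition 1 the order is exactly three and $h'''>0$, which means $\varphi'''>0$. So $\varphi''$ can only cross zero upwards, and hence does so at most once. Rolle's theorem gives exactly one crossing, at some $t_*$. We define $c_1^*=a(t_*)^2$.

Next write

$$
h=\frac{2m\,t^2g(-t)}{c_1}\,(C_--c_2)(C_+-c_2),\qquad C_\pm=\frac{c_1\pm\sqrt{c_1}\,\varphi}t,\qquad C_\pm'=-\frac{\sqrt{c_1}\,(\sqrt{c_1}\pm a)}{t^2}.
$$

Both $C_\pm$ start at $+\infty$, and they end at $r_\pm=c_1\pm\sqrt{c_1}$. Since $C_+>C_-$ and $\lambda=-2mt$, the sign of $h'$ at a zero can be read off directly:

- $C_+$ always decreases, and a solution of $C_+=c_2$ is a ghost.
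- A solution of $C_-=c_2$ is normal where $C_-$ decreases, and a ghost where it increases.

For $c_1>c_1^*$, $C_-$ is decreasing. For $c_1<c_1^*$, the equation $a(t)=\sqrt{c_1}$ has two roots $t_1<t_2$. Then $C_-$ falls to $b_1$, rises to $b_2$, and falls to $r_-$, where

$$
b_i=C_-(t_i)=-\sqrt{c_1}\,\varphi'(t_i)<0 .
$$

A ghost at $+M$ is excluded by (11). A ghost at $-M$ requires $h(-M)=0$, that is, $c_2=r_\pm$. For $c_2\ne0$, and off the boundary curves, the pole content is therefore as follows.

| | Normal poles | The ghost is real if |
|---|---|---|
| $c_1>c_1^*$ | one if $c_2>r_-$, otherwise none | $c_2>r_+$ |
| $c_1<c_1^*$ | one if $c_2>b_1$, and one if $r_-<c_2<b_2$ (two if both hold) | $c_2>r_+$ or $b_1<c_2<b_2$ |

In all other cases the ghost is a complex pair.

This settles the region $c_1<1$, $-1/4\le c_2<0$, for which [5] had only numerical results. There are three real poles exactly when

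$$
c_1<c_1^*,\qquad \max(b_1,r_-)<c_2<b_2 .
$$

From (22), $a(0.55)^2\approx0.040$, in line with the bound $c_1<0.041$ reported in [5].

The second massive pole at $c_2>r_+$ is a ghost. It therefore differs in nature from the second pole of the Thirring model [4], which is normal by Proposition 1.

At $c_2=0$ and $c_1>1$, the absence of poles does not violate positivity. There $\rho$ is positive, has total weight one, and lies entirely on the cuts.

### 4.2 V(L)

The integrand used in [5] agrees with ours for $\mu_2=0$ and $\mu_1=\mu/2$, up to an overall sign that we fix by the free case. Since $\delta=4m(c_1+c_2)/c_2$, equation (17) becomes

$$
V'(0^+)=-\frac{8Q^2}{\pi\gamma^2}\left[1-\frac{2m\mu\,(c_1+c_2)}{c_2}\right]. \tag{23}
$$

At $(c_1,c_2,m)=(1,0.5,0.1)$ the bracket changes sign at $\mu=5/3$. This reproduces the threshold $\mu=1.67$ found numerically in [5].

Now set $\mu=0$. Because $h(0)>0$, the zero nearest to the origin has $h'\ge0$. A generic real ghost is therefore heavier than the photon. By Proposition 2(a), **the potential has exactly one well throughout the real-ghost regions of the table**.

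A complex ghost can dominate at infinity. The condition for a tachyon at $w=iy$ is

$$
\left(\sqrt{c_1}+\frac{i\,c_2\,y}{\sqrt{c_1}}\right)^2=-\frac{iy}{g(iy)} . \tag{24}
$$

The right side is not real, since $\operatorname{Re}g(iy)=2\arctan(y)/y>0$. So each $y>0$ gives exactly one point $(c_1,c_2)$ with $c_1>0$, and these points form a curve.

Near any point of this curve $\operatorname{Re}\lambda_0$ is small, while $m_*$ stays bounded below because $h(0)>0$. Proposition 2(c) then applies off the curve. Thus **on an open set of tachyon-free couplings the force changes sign infinitely often**. The charges are still screened, but the repulsion does not have finite range.

A tree-level Chern–Simons term allows a stronger effect. For $\theta=-e^2/4\pi$ we have

$$
h(0)=0,\qquad h'(0)=1+\tfrac43c_1+4c_2 .
$$

If $h'(0)>0$, the photon is massless and normal, and the charges are confined. If $h'(0)<0$, the photon is the ghost. By Proposition 2(b) the force is then repulsive at all distances, and $V\simeq Q^2\ln L/[2\pi h'(0)]\to-\infty$.

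### 4.3 Large mass limit

Return to $\theta=\mu=0$. Taking $m\to\infty$ at fixed $e$ and $\gamma$ gives the local theory of [5], with $h=\lambda+(e+\gamma\lambda)^2/4\pi$. In that theory $\operatorname{Im}\Phi(ik)=O(k^{-3})$, so $V'(0^+)=0$ by (15).

For every finite $m$, however, (23) gives $V'(0^+)=-8Q^2/\pi\gamma^2$. The limits $m\to\infty$ and $L\to0$ do not commute. This is why the repulsion is invisible in the local theory.

## 5 Conclusion

At leading order in $1/N$, the repulsion produced by the coupling $\gamma F_\mu J^\mu$ is the contribution of a single ghost. For charges without magnetic moments, the ghost and the repulsion are both present when $0\le G<\gamma^2$ and both absent when $G\ge\gamma^2$. This holds for any Chern–Simons coefficient and any spectrum of massive fermions and scalars. The position of the ghost relative to the lightest normal state decides whether the potential has one well, finitely many, infinitely many, or none.

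The models of [5, 6] have $G=0$, so their large-$N$ propagator violates positivity for every $\gamma\ne0$. At small $\gamma$ the ghost lies at $|\lambda_0|\simeq1/s\gamma^2$, and the models can still serve as effective theories well below that scale. Their repulsive force should not be read as the prediction of a unitary theory. A Thirring term with $G\ge\gamma^2$ restores positivity and makes the force attractive everywhere.

We have not treated $1/N$ corrections, terms beyond linear response in $Q$, or $G<0$.
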